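# Transform Methods for Heavy-Traffic Analysis without Complete Resource Pooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurtado-Lange and Maguluri used transform methods to show that the scaled stationary queue lengths of a generalized switch under MaxWeight are asymptotically exponential, provided that arrivals are bounded and the Complete Resource Pooling (CRP) condition holds. We remove both restrictions. With any number of bottlenecks, and under a second-moment assumption only, the scaled queue lengths converge to the unique solution of a functional equation. This solution is the stationary law of a Brownian motion with normal reflection in a polyhedral cone. For the input-queued switch, this proves the uniqueness conjecture of Jhunjhunwala and Maguluri for transforms of measures, and makes their formula for the joint distribution unconditional. For bounded arrivals and nondegenerate covariance, the error is $O(\epsilon\log(1/\epsilon))$ in every Wasserstein distance, which is optimal up to the logarithm. We remove the logarithm for the mean weighted queue length and, under CRP, for the 1-Wasserstein distance.

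**Keywords:** Transform method, Heavy-traffic analysis, State Space Collapse, MaxWeight, Input-queued switch

## 1. Introduction

A stochastic processing network is in heavy traffic when its arrival rates are at a small distance $\epsilon$ from the boundary of the capacity region. The queue lengths are then of order $1/\epsilon$, and under a good policy they stay close to a cone of small dimension. This is State Space Collapse (SSC). The cone is a ray when only one capacity constraint becomes tight, which is the Complete Resource Pooling (CRP) condition.

Under CRP, the transform method of Hurtado-Lange and Maguluri (2020) gives the limiting distribution directly. Setting the drift of an exponential test function to zero produces an equation with one unknown transform, and its solution is exponential. Their most general result, Theorem 3 of that paper, covers the generalized switch under MaxWeight with bounded arrivals.

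Without CRP, the equation contains one more unknown function for each face of the cone. Jhunjhunwala and Maguluri (2022) derived it for the input-queued switch and found a solution when the arrival variances are equal. They left uniqueness as a conjecture, so their limit theorem is conditional. For a generalized switch with arbitrary bottlenecks, the steady-state results known to us concern only certain linear combinations of the mean queue lengths.

In this paper we obtain the limiting joint distribution for every generalized switch under MaxWeight. Our contributions are the following.

1. **The limit without CRP (Theorem 2).** The scaled queue lengths converge for any set of bottlenecks and any arrival covariance. Bounded arrivals are replaced by uniform integrability of their squares.
2. **Uniqueness (Theorem 1).** The functional equation determines the distribution in every dimension. This gives the conjectured joint law of the input-queued switch (Corollary 2).
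3. **Rates (Theorem 3).** For bounded arrivals and nondegenerate covariance, the Wasserstein error lies between $c\epsilon$ and $C\epsilon\log(1/\epsilon)$. Under CRP the 1-Wasserstein error has exact order $\epsilon$. With or without CRP, the $O(\log(1/\epsilon))$ error of Hurtado-Lange et al. (2022) for the mean weighted queue length improves to $O(1)$.

The key observation is geometric. MaxWeight can lose capacity by serving an empty queue, or by choosing a schedule that underuses a bottleneck. After projection on the span of the cone, both losses push the state along a normal of the cone, and they occur only near the corresponding face. Normal reflection in a convex set is nonexpansive, which gives uniqueness. In a polyhedron it is also stable under small violations of the boundary conditions, which gives the rate.

Section 3 studies the functional equation and Section 4 applies it to the generalized switch. Technical lemmas are proved in the appendices.

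### 1.1. Notation

We write $\langle x,y\rangle$ and $|x|$ for the Euclidean inner product and norm, $\theta\cdot x$ for the bilinear extension to complex vectors, and $(x)_+=\max(x,0)$. The canonical vectors are $e^{(i)}$. For a subspace $V$, $x_V$ is the projection of $x$ on $V$, and $x^V=x-x_V$. The $p$-Wasserstein distance is $d_p$; a random vector in its argument stands for its law. The positive constants $c,C$ may change from line to line and never depend on $\epsilon$.

## 2. Related Work

The generalized switch was studied under CRP with diffusion limits by Stolyar (2004) and with the Drift method by Eryilmaz and Srikant (2012). Zhou and Shroff (2020) used Stein's method to obtain Wasserstein bounds under CRP, and our proof of Theorem 3(c) follows their template. Such bounds depend on a cross term between queue lengths and lost service. Hurtado-Lange et al. (2022) bound that term by $O(\epsilon\log(1/\epsilon))$, and Lemma 6 below improves this to $O(\epsilon)$.

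Without CRP, Shah and Wischik (2012) proved multiplicative SSC for switched networks. Kang and Williams (2012) proved process-level convergence to a reflected Brownian motion (RBM) for the fully loaded input-queued switch. In steady state, Maguluri and Srikant (2016) found the mean total queue length of that switch. Hurtado-Lange and Maguluri (2022) extended this to generalized switches, and showed that polynomial test functions do not determine individual means. The closest work to ours is Jhunjhunwala and Maguluri (2022), who prove uniqueness for two systems with two-dimensional cones. Varma et al. (2026) survey the transform method.

Our functional equation is the Basic Adjoint Relationship of an RBM. Characterizations of stationary laws by such relations are due to Dai and Kurtz (1994) and Kang and Ramanan (2014), and Theorem 1(a) belongs to that family. We give a direct proof that allows singular covariances and cones that are not simplicial. It uses sup-convolution, a standard tool for viscosity solutions (Crandall et al. 1992). It also smooths the resolvent from inside the domain, a device that we associate with the work of Lu and Zhu (2026) on signed solutions in the orthant.

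Theorem 1(b) rests on a boundary property of the type proved by Reiman and Williams (1988). Lemma 2 is a form of the Lipschitz property of the Skorokhod map (Dupuis and Ishii 1991), and its Lyapunov function comes from the theory of polyhedral hysteresis (Krasnosel'skii and Pokrovskii 1989). Combining a Lipschitz reflection map with a strong approximation is classical for finite time horizons (Chen and Yao 2001).

## 3. The transform method on a cone

### 3.1. The functional equation

**Definition 1 (Cone data).** Cone data $(\mathcal H,\mathcal V,\beta,\Gamma)$ consist of:

- a Euclidean space $\mathcal H\neq\{0\}$;
- a finite set $\mathcal V\subset\mathcal H\setminus\{0\}$ such that $\mathcal K=\{x\in\mathcal H:\langle v,x\rangle\ge0\ \forall v\in\mathcal V\}$ has nonempty interior;
- a vector $\beta\in\mathcal H$ with $\langle\beta,x\rangle\ge c_0|x|$ on $\mathcal K$, for some $c_0>0$;
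- a positive semidefinite operator $\Gamma$ on $\mathcal H$.

We set $\mathcal F_v=\{x\in\mathcal K:\langle v,x\rangle=0\}$ and fix an interior point $y_0$ of $\mathcal K$. Then $\langle y_0,v\rangle>0$ for all $v\in\mathcal V$.

**Definition 2 (Solution).** Let $\pi$ be a probability measure on $\mathcal K$ and let $\mu_v$ be finite nonnegative measures on $\mathcal F_v$. Put $L(\theta)=\int e^{\theta\cdot x}d\pi$ and $M_v(\theta)=\int e^{\theta\cdot x}d\mu_v$. We call $(\pi,(\mu_v))$ a solution if

$$\Big(\tfrac12\,\theta\cdot\Gamma\theta-\theta\cdot\beta\Big)L(\theta)+\sum_{v\in\mathcal V}(\theta\cdot v)M_v(\theta)=0\tag{1}$$

for all $\theta\in\mathcal H+i\mathcal H$ with $\operatorname{Re}\theta\cdot x\le0$ on $\mathcal K$.

Let $\mathcal Af=\frac12\operatorname{tr}(\Gamma\nabla^2f)-\langle\beta,\nabla f\rangle$. Call a smooth function $f$ on $\mathcal H$ *admissible* if $\nabla f$ and $\nabla^2f$ are bounded on $\mathcal K$.

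**Lemma 1.** *Equation (1) holds if and only if*

$$\int\mathcal Af\,d\pi+\sum_{v\in\mathcal V}\int\langle v,\nabla f\rangle\,d\mu_v=0\tag{2}$$

*for all $f\in C_c^\infty(\mathcal H)$. In that case (2) holds for all admissible $f$.*

*Proof.* Equation (1) for $\theta\in i\mathcal H$ gives (2) for $f\in C_c^\infty$ by Fourier inversion. For admissible $f$, apply (2) to $f(x)\chi(x/R)$, where $\chi\in C_c^\infty$ equals 1 near the origin. Since $|f(x)|\le C(1+|x|)$ on $\mathcal K$, the first two derivatives are bounded on $\mathcal K$ uniformly in $R\ge1$, and we may let $R\to\infty$. Finally, the real and imaginary parts of $e^{\theta\cdot x}$ are admissible. ∎

### 3.2. Normal reflection

We use the following result of Tanaka (1979). For $y\in\mathcal K$ and a continuous path $b$ with $b(0)=0$, there is a unique continuous path $Y$ in $\mathcal K$ of the form

$$Y(t)=y+b(t)+\sum_{v\in\mathcal V}v\,\Lambda_v(t),$$

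where each $\Lambda_v$ is continuous, starts at 0, is nondecreasing, and increases only when $Y\in\mathcal F_v$. We call $Y$ the reflection of $y+b$.

Let $B$ be a Brownian motion with drift $-\beta$ and covariance $\Gamma$. The reflection $Y^y$ of $y+B$ is the RBM associated with the data, and $Q_t$ denotes its semigroup.

The next lemma is proved in Appendix A.

**Lemma 2.** *For every finite set $\mathcal W\subset\mathcal H\setminus\{0\}$ there is $\kappa<\infty$ with the following property. Let $\rho\ge0$ and $z(t)=z(0)+\sum_{v\in\mathcal W}v\Lambda_v(t)$, where the $\Lambda_v$ are continuous and nondecreasing from 0. If $\langle z(t),v\rangle\le\rho|v|$ for $d\Lambda_v$-almost every $t$ and every $v$, then $|z(t)|\le|z(0)|+\kappa\rho$ for all $t$.*

Let $Y,Y'$ be the reflections of $y+b$ and $y'+b'$. Apply the lemma with $\mathcal W=\mathcal V\cup(-\mathcal V)$, $z=Y-Y'-(b-b')$ and $\rho=\sup_{t\le T}|b(t)-b'(t)|$. This gives

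$$\sup_{t\le T}|Y(t)-Y'(t)|\le|y-y'|+(1+\kappa)\sup_{t\le T}|b(t)-b'(t)|.\tag{3}$$

In particular, the distance between two RBMs driven by the same $B$ is nonincreasing. Hence $Q_t$ increases neither Lipschitz constants nor the distances $d_p$.

### 3.3. Uniqueness

**Theorem 1.** *Fix cone data.*

*(a) The RBM has at most one stationary law, and the measure $\pi$ of any solution of (1) is stationary. In particular, (1) determines $\pi$.*

*(b) If $\Gamma$ is positive definite and the sets $\mathcal F_v$ are distinct facets of $\mathcal K$, then (1) also determines every $\mu_v$.*

**Proposition 1.** *If $\Gamma=\sigma^2I$ with $\sigma>0$, then (1) has a solution in which $\pi$ has density proportional to $\exp(-2\langle\beta,x\rangle/\sigma^2)$ on $\mathcal K$.*

*Proof.* This density $p$ satisfies $p\,\mathcal Af=\frac{\sigma^2}{2}\operatorname{div}(p\nabla f)$. For each facet choose one $v\in\mathcal V$ that defines it, and let $\mu_v$ be $\sigma^2p/(2|v|)$ times surface measure on the facet. Let the other $\mu_v$ be zero. The divergence theorem gives (2). ∎

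We prove Theorem 1(a) here and Theorem 1(b) in Appendix B.

*Proof of Theorem 1(a).*

**Step 1. Construct a test function.** Fix $\alpha>0$ and a bounded 1-Lipschitz function $\varphi$ on $\mathcal K$. The resolvent $U=\alpha\int_0^\infty e^{-\alpha t}Q_t\varphi\,dt$ is bounded and 1-Lipschitz. By the semigroup property,

$$G_s:=\frac{Q_sU-U}{s}=\frac{e^{\alpha s}-1}{s}\,U-\frac\alpha s\int_0^se^{\alpha(s-t)}Q_t\varphi\,dt .$$

So $G_s$ is $3\alpha$-Lipschitz for small $s$, and $G_s\to\alpha(U-\varphi)$ pointwise as $s\downarrow0$.

For $\rho\in(0,1)$ and $x\in\mathcal H$ define

$$U^\rho(x)=\max_{y\in\mathcal K}\Big\{U(y)-\frac{|x-y|^2}{2\rho}\Big\},$$

and let $y(x)$ be a maximizer. The function $U^\rho$ is locally Lipschitz, and $\nabla U^\rho(x)=(y(x)-x)/\rho$ almost everywhere. It satisfies

$$-\|U\|_\infty-\frac{\operatorname{dist}(x,\mathcal K)^2}{2\rho}\le U^\rho(x)\le\|U\|_\infty .$$

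For $x\in\mathcal K$, comparison with $y=x$ gives $|y(x)-x|\le2\rho$.

Take a smooth probability density $\chi$ with compact support in $\operatorname{int}\mathcal K\cap\{|z|\le\rho^2\}$, and put

$$f(x)=\int U^\rho(x+z)\chi(z)\,dz .$$

Since $\mathcal K+\operatorname{supp}\chi\subset\mathcal K$, the function $f$ is admissible. On $\mathcal H$, it and its derivatives grow at most quadratically.

**Step 2. Bound the two terms of (2).** If $x\in\mathcal F_v$, then $\langle v,x\rangle=0\le\langle v,y(x+z)\rangle$. Therefore

$$\langle v,\nabla f(x)\rangle=\frac1\rho\int\langle v,y(x+z)-x-z\rangle\chi(z)\,dz\ge-\rho|v|.\tag{4}$$

Now fix $x\in\mathcal K$. For $z\in\operatorname{supp}\chi$ put $x'=x+z$ and $y=y(x')$. The distance from $x'$ to $\partial\mathcal K$ is at least some $r>0$ that does not depend on $z$.

On the event $\{\sup_{t\le s}|B(t)|<r\}$, the path $x'+B$ is its own reflection up to time $s$. By (3), $|x'+B(s)-Y^y(s)|\le|x'-y|$ on this event, and so

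$$U^\rho(x'+B(s))\ge U(Y^y(s))-\frac{|x'-y|^2}{2\rho}=U^\rho(x')+U(Y^y(s))-U(y).$$

On the complementary event, the inequality between the first and last expressions fails by at most $C(1+|B(s)|^2/\rho)$. That event contributes $o(s)$ in expectation. Since $|y-x|\le3\rho$, we get, uniformly in $z$,

$$\frac{E[U^\rho(x'+B(s))]-U^\rho(x')}{s}\ge G_s(y)-o(1)\ge G_s(x)-9\alpha\rho-o(1).$$

Integrating against $\chi$ and letting $s\downarrow0$ gives

$$\mathcal Af(x)\ge\alpha\big(U(x)-\varphi(x)\big)-9\alpha\rho\qquad\forall x\in\mathcal K.\tag{5}$$

**Step 3. Deduce stationarity.** Insert (4) and (5) in (2) and let $\rho\downarrow0$. We obtain $\int U\,d\pi\le\int\varphi\,d\pi$, and replacing $\varphi$ by $-\varphi$ gives equality.

This holds for every $\alpha>0$. Thus the bounded continuous function $t\mapsto\int Q_t\varphi\,d\pi-\int\varphi\,d\pi$ has zero Laplace transform, so it vanishes. Hence $\pi Q_t=\pi$.

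**Step 4. Show that there is at most one stationary law.** The reflection $Y_0$ of $y-\beta t$ satisfies $d|Y_0|^2=-2\langle\beta,Y_0\rangle dt\le-2c_0|Y_0|dt$. If $|y|\le R$, it is therefore at the origin at time $T=R/c_0$.

For $r>0$, the event $\{\sup_{t\le T}|B(t)+\beta t|\le r\}$ has some probability $p>0$, even if $\Gamma$ is singular. On this event, (3) gives $|Y^y(T)|\le(1+\kappa)r$ for all $|y|\le R$.

Start $Y$ and $Y'$ from stationary laws $\pi$ and $\pi'$, and drive them by the same $B$. The function $p(t)=P[\,|Y(t)-Y'(t)|>2(1+\kappa)r\,]$ is nonincreasing. By independence of the increments of $B$,

$$p(jT)-p((j+1)T)\ge p\cdot\big(p(jT)-\pi(|x|>R)-\pi'(|x|>R)\big).$$

The left side tends to zero as $j\to\infty$, so $p(\infty)\le\pi(|x|>R)+\pi'(|x|>R)$. Since $R$ and $r$ are arbitrary, $Y(t)-Y'(t)\to0$ in probability. Therefore $\pi=\pi'$. ∎

## 4. Generalized switch

### 4.1. Generalized switch model

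There are $n$ queues in discrete time. The arrival vectors $a(k)\in\mathbb Z_+^n$ are i.i.d., and their coordinates may be dependent. The channel states $T(k)$ are i.i.d. and independent of the arrivals. They take finitely many values $t$, with probabilities $\psi_t>0$.

In state $t$ the schedules form a finite set $\mathcal S^{(t)}\subset\mathbb Z_+^n$, closed under setting a coordinate to zero. MaxWeight chooses $s(k)\in\arg\max_{s\in\mathcal S^{(T(k))}}\langle q(k),s\rangle$. Ties are broken by any rule that depends on $q(k)$, $T(k)$ and independent i.i.d. randomness. The queues evolve as

$$q(k+1)=q(k)+a(k)-s(k)+u(k),\qquad u_i(k)=\big(s_i(k)-q_i(k)-a_i(k)\big)_+ .$$

We write $q,a,s,u,T$ for the variables of a generic slot, $q^+$ for the next state, and $\bar q$ for a vector with a stationary distribution.

The capacity region is $\mathcal C=\sum_t\psi_t\operatorname{conv}\mathcal S^{(t)}$. Its support function is $h(x)=\sum_t\psi_t\max_{s\in\mathcal S^{(t)}}\langle x,s\rangle$. Fix $\nu\in\mathcal C$ and define

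$$\mathcal K=\{x\in\mathbb R_+^n:\langle x,\nu\rangle=h(x)\}.$$

We assume $\mathcal K\ne\{0\}$, which says that some capacity constraint is tight at $\nu$. If all $\nu_i>0$, the cone $\mathcal K$ is generated by the outer normals of the facets of $\mathcal C$ through $\nu$. Let $\mathcal H=\operatorname{span}\mathcal K$, and let $P$ and $\Pi$ be the projections on $\mathcal H$ and on $\mathcal K$.

The system indexed by $\epsilon$ has arrival mean

$$E[a]=\nu-\epsilon\eta,\qquad\text{where }\langle\eta,x\rangle>0\text{ for all }x\in\mathcal K\setminus\{0\}.$$

Its arrival covariance matrix $\Sigma_a^{(\epsilon)}$ converges to some $\Sigma_a$. If every queue can be served, $\eta=\nu$ is a valid choice.

Write $\nu=\sum_t\psi_t\nu^{(t)}$ with $\nu^{(t)}\in\operatorname{conv}\mathcal S^{(t)}$. Then

$$h(x)-\langle x,\nu\rangle=\sum_t\psi_t\max_{s\in\mathcal S^{(t)}}\langle x,s-\nu^{(t)}\rangle,\tag{6}$$

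and every term is nonnegative. So $\mathcal K$ is cut out by the inequalities $x_i\ge0$ and $\langle x,\nu^{(t)}-s\rangle\ge0$. We therefore obtain cone data with this cone $\mathcal K$ by setting

$$\mathcal V=\Big(\{Pe^{(i)}\}_{i\le n}\cup\{P(\nu^{(t)}-s)\}_{t,\ s\in\mathcal S^{(t)}}\Big)\setminus\{0\},\quad\beta=P\eta,\quad\Gamma=P\big(\Sigma_a+\operatorname{Cov}[\nu^{(T)}]\big)P.\tag{7}$$

The vectors $P\nu^{(t)}$ do not depend on the decomposition of $\nu$, because $\langle x,\nu^{(t)}\rangle=\max_{s\in\mathcal S^{(t)}}\langle x,s\rangle$ for $x\in\mathcal K$.

### 4.2. Transform method applied to generalized switches

**Theorem 2.** *Suppose that the variables $|a^{(\epsilon)}|^2$ are uniformly integrable. Then, for all small $\epsilon$, the queue length process has a stationary distribution. Equation (1) with the data (7) has a solution, and its measure $\pi$ is the unique stationary law of the RBM. For any choice of stationary distributions,*

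$$\lim_{\epsilon\downarrow0}d_1\big(\epsilon\bar q^{(\epsilon)},\pi\big)=0 .$$

*In particular, $\epsilon\bar q^{(\epsilon)}\Rightarrow\pi$ and all the scaled mean queue lengths converge.*

**Theorem 3.** *Suppose that the arrivals are bounded uniformly in $\epsilon$, that $\Sigma_a^{(\epsilon)}-\Sigma_a=O(\epsilon)$, and that $\Gamma$ is positive definite on $\mathcal H$. Then the following hold for all small $\epsilon$.*

*(a) For every $p\ge1$,* $\quad c\,\epsilon\le d_p(\epsilon\bar q^{(\epsilon)},\pi)\le C_p\,\epsilon\log(1/\epsilon)$.

*(b)* $\Big|E\langle\eta,\bar q^{(\epsilon)}\rangle-\dfrac{\operatorname{tr}\Gamma}{2\epsilon}\Big|\le C$.

*(c) If $\dim\mathcal H=1$, then $d_1(\epsilon\bar q^{(\epsilon)},\pi)\le C\epsilon$.*

By part (a), every individual queue satisfies $E[\bar q_i^{(\epsilon)}]=\epsilon^{-1}\int x_i\,d\pi+O(\log(1/\epsilon))$.

**Corollary 1.** *In Theorem 2, suppose that $\Gamma=\sigma^2I$ on $\mathcal H$ with $\sigma>0$. Then $\pi$ has density proportional to $\exp(-2\langle\eta,x\rangle/\sigma^2)$ on $\mathcal K$. If $\mathcal K$ is generated by linearly independent vectors $c^{(1)},\dots,c^{(d)}$, then $\pi$ is the law of $\sum_j\Upsilon_jc^{(j)}$. Here the $\Upsilon_j$ are independent exponentials with means $\sigma^2/(2\langle\eta,c^{(j)}\rangle)$.*

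*Proof.* Apply Proposition 1 and Theorem 1, and change variables. ∎

Take $d=1$ and $\eta=c^{(1)}$ with $|c^{(1)}|=1$. Then $\sigma^2=\langle c^{(1)},\Sigma_ac^{(1)}\rangle+\operatorname{Var}[\max_{s\in\mathcal S^{(T)}}\langle c^{(1)},s\rangle]$. This is Theorem 3 of Hurtado-Lange and Maguluri (2020), now without bounded arrivals.

### 4.3. Transform method applied to the input-queued switch

Here $n=N^2$ with $N\ge2$, the channel state is constant, and the schedules are the partial permutation matrices. Let $\nu$ be doubly stochastic with positive entries, and let $\eta=\nu$. All $2N$ ports are then saturated.

The matrix $\nu$ lies in the relative interior of the Birkhoff polytope. So a nonnegative $x$ belongs to $\mathcal K$ exactly when all permutations have the same weight. This gives

$$\mathcal K=\{(w_i+w_{N+j})_{i,j}:w\in\mathbb R_+^{2N}\},\qquad\dim\mathcal H=2N-1 .$$

With $\mathcal V=\{Pe^{(ij)}\}$, Equation (1) reads

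$$\Big(\tfrac12\theta\cdot\Sigma_a\theta-\theta\cdot\nu\Big)L(\theta)+\sum_{i,j}\theta_{ij}M_{ij}(\theta)=0.\tag{8}$$

Up to notation, this is the equation of Jhunjhunwala and Maguluri (2022).

**Corollary 2.** *Consider this switch under the assumptions of Theorem 2.*

*(a) Equation (8) has a solution in the sense of Definition 2, and $L$ is unique. If $\Sigma_a$ is positive definite, the functions $M_{ij}$ are unique too.*

*(b) If $\Sigma_a=\sigma^2I$ with $\sigma>0$, then*

$$\big(\epsilon\bar q_{ij}^{(\epsilon)}\big)_{i,j}\Rightarrow\Big(\Upsilon_i+\Upsilon_{N+j}-2\min_{k\le2N}\Upsilon_k\Big)_{i,j},$$

*where $\Upsilon_1,\dots,\Upsilon_{2N}$ are i.i.d. exponential with mean $\sigma^2/2$.*

*Proof.* (a) Break ties in favor of full permutations $s$. These satisfy $P(\nu-s)=0$, so the solution constructed in Section 4.4 involves only the vectors $Pe^{(ij)}$. The faces $\{x\in\mathcal K:x_{ij}=0\}$ correspond to $w_i=w_{N+j}=0$. They have dimension $2N-2$ and are distinct. Now apply Theorem 1.

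(b) Let $\mathcal K_k$ be the simplicial cone obtained by imposing $w_k=0$. The cones $\mathcal K_1,\dots,\mathcal K_N$ tile $\mathcal K$, and so do $\mathcal K_{N+1},\dots,\mathcal K_{2N}$. Since $\langle\nu,x\rangle=\sum_kw_k$, Corollary 1 and symmetry give each cone mass $1/N$. Conditionally on $\mathcal K_k$, the other $2N-1$ coordinates of $w$ are i.i.d. exponential with mean $\sigma^2/2$.

So $\pi$ is the uniform mixture of these $2N$ conditional laws. By memorylessness, $w=(\Upsilon_k-\min_l\Upsilon_l)_k$ produces exactly this mixture. ∎

The formula in (b) is due to Jhunjhunwala and Maguluri, who obtained it assuming their conjecture. Part (a) proves the conjecture among transforms of measures on the cone and its faces, which is the class containing the heavy-traffic limits. For independent Bernoulli arrivals of rate $(1-\epsilon)/N$, Theorem 3 also applies, with $\sigma^2=(N-1)/N^2$.

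### 4.4. Proof of Theorem 2

We omit the dependence on $\epsilon$, and write $D=\operatorname{dist}(q,\mathcal K)$. Unconditional expectations are taken in steady state.

**Prerequisites. Stationarity, tightness and SSC.** These follow from the next lemma, which is proved in Appendix C.1.

**Lemma 3.** *For small $\epsilon$ a stationary distribution exists. The families $\{\epsilon|\bar q|\}$ and $\{\operatorname{dist}(\bar q,\mathcal K)\}$ are uniformly integrable. If the arrivals are uniformly bounded, there are $\theta_0>0$ and $c_1\in(0,1)$ such that $E\cosh(\theta_0\epsilon|\bar q|)\le2$, $E\cosh(\theta_0D)\le2$, and*

$$E[\cosh(\theta_0D^+)\mid q]\le(1-c_1)\cosh(\theta_0D)+2c_1.\tag{9}$$

**Step 1. Write lost service as a normal reflection.** Define

$$\xi=P\big(a-E[a]-\nu^{(T)}+\nu\big),\qquad\ell_v=\mathbf 1_{\{P(\nu^{(T)}-s)=v\}}+\sum_{i:\,Pe^{(i)}=v}u_i,\qquad r=\sum_{v\in\mathcal V}\ell_vv .$$

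Then

$$Pq^+=Pq+\xi-\epsilon\beta+r.\tag{10}$$

The vector $\xi$ is centered and independent of $q$, and its covariance $\Gamma^{(\epsilon)}$ converges to $\Gamma$. The variables $\ell_v$ are nonnegative and uniformly bounded.

**Lemma 4.** *For each $v\in\mathcal V$:*

*(i) $\langle v,q\rangle\ge-|v|D$;*

*(ii) if $\ell_v>0$, then $\langle v,q\rangle\le C_0(1+D)$, where $C_0$ is a constant;*

*(iii) $E[\ell_v]\le C\epsilon$.*

*Proof.* Part (i) holds because $\langle v,\Pi q\rangle\ge0$.

For (ii), note that $|q-Pq|\le D$. Suppose $v=P(\nu^{(T)}-s)$ for the chosen schedule $s$. MaxWeight gives $\langle q,\nu^{(T)}-s\rangle\le0$, so $\langle v,q\rangle=\langle\nu^{(T)}-s,Pq\rangle\le CD$. Otherwise $v=Pe^{(i)}$ with $u_i>0$. Then $q_i<s_i\le C$, so $\langle v,q\rangle=(Pq)_i\le C+D$.

For (iii), take expectations in (10), using $E|\bar q|<\infty$. This gives $\sum_vE[\ell_v]v=\epsilon\beta$. The inner product with $y_0$ yields the bound. ∎

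**Step 2. Set the drift to zero and take the heavy-traffic limit.** Let $x=\epsilon P\bar q$ and $\zeta=\xi-\epsilon\beta+r$. For $f\in C_c^\infty(\mathcal H)$, stationarity and Taylor's formula give

$$0=\frac1\epsilon E\langle\nabla f(x),\zeta\rangle+\frac12E\langle\zeta,\nabla^2f(x)\zeta\rangle+O\Big(E\big[|\zeta|^2\min(1,\epsilon|\zeta|)\big]\Big).$$

The remainder tends to zero by uniform integrability. By Lemma 4(iii), $E|\zeta-\xi|^2=O(\epsilon)$. Define finite measures on $\mathcal H$ by $\mu_v^{(\epsilon)}(\cdot)=\epsilon^{-1}E[\ell_v\mathbf 1_{\{x\in\cdot\}}]$. Since $\xi$ is centered and independent of $x$,

$$E[\mathcal Af(x)]+\sum_v\int\langle v,\nabla f\rangle\,d\mu_v^{(\epsilon)}\longrightarrow0.\tag{11}$$

The laws of $x$ are tight, and the measures $\mu_v^{(\epsilon)}$ have bounded mass. So every sequence $\epsilon\downarrow0$ has a subsequence along which the former converge weakly to some $\pi$ and the latter converge vaguely to some $\mu_v$.

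The limit $\pi$ is carried by $\mathcal K$, since $\epsilon E[D]\to0$. By Lemma 4(i) and (ii),

$$\int\big(\operatorname{dist}(z,\mathcal K)+|\langle v,z\rangle|\big)\,\mu_v^{(\epsilon)}(dz)\le C\,E[\ell_v(1+D)] .$$

The right side tends to zero, because $\ell_v$ is bounded, $E[\ell_v]\to0$ and $D$ is uniformly integrable. Hence $\mu_v$ is carried by $\mathcal F_v$. By (11) and Lemma 1, the limit is a solution of (1).

**Step 3. Apply uniqueness.** By Theorem 1, $\pi$ is the unique stationary law of the RBM, so it does not depend on the subsequence. Since $|\epsilon\bar q-x|\le\epsilon D$, we conclude that $\epsilon\bar q\Rightarrow\pi$. Uniform integrability of $\epsilon|\bar q|$ gives convergence in $d_1$. ∎

### 4.5. Proof of Theorem 3

We need two more lemmas, proved in Appendices C.2 and C.3.

**Lemma 5.** *Suppose that $\Gamma$ is positive definite. Then $\pi$ dominates a positive multiple of Lebesgue measure on some ball of $\mathcal H$. For every small $\theta>0$ there is $c_2>0$ such that, for all $p\ge1$, $t\ge0$ and probability measures $\mu$ on $\mathcal K$,*

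$$d_p(\mu Q_t,\pi)^p\le C_p\,e^{-c_2t}\int\cosh(\theta|x|)\,d\mu .$$

**Lemma 6.** *Under the assumptions of Theorem 3, $E[\ell_v(1+D)]\le C\epsilon$ for each $v\in\mathcal V$.*

We also use a consequence of Theorem 1.3 of Zaitsev (1998). Let $X_1,\dots,X_m$, $m\ge2$, be i.i.d. centered vectors in $\mathbb R^d$ with identity covariance and $|X_j|\le\tau$. They can be coupled with i.i.d. standard Gaussian vectors $Z_j$ so that

$$E\exp\Big(c\max_{k\le m}\Big|\sum_{j\le k}(X_j-Z_j)\Big|\Big)\le m^C,\tag{12}$$

where $c$ and $C$ depend only on $d$ and $\tau$.

*Proof of (a).* Fix $\theta\le\theta_0$ as in Lemma 5. Run the stationary chain for $m=\lceil(p/c_2)\epsilon^{-2}\log(1/\epsilon)\rceil$ slots.

**Step 1. Couple the noise with a Brownian motion.** Apply (12) to the vectors $(\Gamma^{(\epsilon)})^{-1/2}\xi(k)$. Sample the Gaussian vectors from their conditional law given the $\xi(k)$, and fill in Brownian bridges. This gives a standard Brownian motion $Z$ in $\mathcal H$ that is independent of $q(0)$.

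Let $S(t)$ be the linear interpolation of the partial sums of $\xi$, and put $e(t)=S(t)-\Gamma^{1/2}Z(t)$. Then $\sup_{t\le m}|e(t)|$ is bounded by the sum of three terms:

- the coupling error at integer times, which is $O(\log m)$ in $L^p$ by (12);
- the largest oscillation within a slot, which is $O(\sqrt{\log m})$ in $L^p$;
- $\|(\Gamma^{(\epsilon)})^{1/2}-\Gamma^{1/2}\|\sup_{t\le m}|Z(t)|$, which is $O(\epsilon\sqrt m)$ in $L^p$.

Lemma 3 also gives $E\exp(\theta_0\max_{k\le m}D(k))\le4(m+1)$. Therefore

$$\rho:=1+\max_{k\le m}D(k)+\sup_{t\le m}|e(t)|\quad\text{satisfies}\quad(E\rho^p)^{1/p}\le C_p\log(1/\epsilon).\tag{13}$$

**Step 2. Compare the paths.** Let $X$ be the reflection of $\Pi q(0)+\Gamma^{1/2}Z(t)-\epsilon\beta t$, with pushing processes $\Lambda_v$. Let $w$ be the linear interpolation of $Pq(k)$. Let $\widetilde\Lambda_v$ start at 0 and grow at rate $\ell_v(k)$ on $[k,k+1]$. By (10), the path $z=w-X-e$ satisfies

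$$z(t)=z(0)+\sum_vv\,\widetilde\Lambda_v(t)+\sum_v(-v)\Lambda_v(t),\qquad|z(0)|\le D(0).$$

For $t\in[k,k+1]$ we have $|w(t)-Pq(k)|\le C$. When $\widetilde\Lambda_v$ increases, Lemma 4(ii) and $\langle X,v\rangle\ge0$ give $\langle z,v\rangle\le C\rho$. When $\Lambda_v$ increases, $\langle X,v\rangle=0$, and Lemma 4(i) gives $\langle z,-v\rangle\le C\rho$.

Lemma 2 now yields $|z(m)|\le C\rho$. Hence

$$|q(m)-X(m)|\le C\rho.\tag{14}$$

**Step 3. Use ergodicity.** By Brownian scaling, $\epsilon X(m)$ has law $\mu Q_{m\epsilon^2}$, where $\mu$ is the law of $\epsilon\Pi q(0)$. Since $|\Pi q|\le|q|$, Lemmas 3 and 5 give $d_p(\epsilon X(m),\pi)\le C_p\epsilon$. The vector $q(m)$ is distributed as $\bar q$, so (13) and (14) prove the upper bound.

For the lower bound, choose $i$ such that $x_i$ is not constant on $\mathcal H$. The function $x\mapsto\operatorname{dist}(x_i,\epsilon\mathbb Z)$ is 1-Lipschitz and vanishes at $\epsilon\bar q$. By the first statement of Lemma 5, its integral under $\pi$ is at least $c\epsilon$. Thus $d_p\ge d_1\ge c\epsilon$. ∎

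*Proof of (b).* Set the drift of $|Pq|^2$ to zero. By (10),

$$2\epsilon E\langle\beta,\bar q\rangle=E|\xi-\epsilon\beta+r|^2+2E\langle\bar q,r\rangle .$$

The first term on the right is $\operatorname{tr}\Gamma+O(\epsilon)$, because all its variables are bounded and $E|r|=O(\epsilon)$. By Lemmas 4 and 6,

$$|E\langle\bar q,r\rangle|\le C\sum_vE[\ell_v(1+D)]=O(\epsilon).$$

Finally, $|\langle\eta-\beta,\bar q\rangle|\le|\eta|D$, and $E[D]\le C$. ∎

*Proof of (c).* Let $c^*\ge0$ be the unit vector that generates $\mathcal K$. Put $b=\langle\eta,c^*\rangle$, $\sigma^2=\langle c^*,\Gamma c^*\rangle$ and $x=\epsilon\langle c^*,\bar q\rangle\ge0$. By Corollary 1, $\pi$ is the law of $\Upsilon c^*$, where $\Upsilon$ is exponential with mean $\sigma^2/(2b)$.

Let $\varphi$ be 1-Lipschitz with $E\varphi(\Upsilon)=0$, and define $f$ on $\mathbb R_+$ by $f'(y)=-b^{-1}E\varphi(y+\Upsilon)$. Integration by parts gives $\frac{\sigma^2}2f''-bf'=\varphi$. Moreover $f'(0)=0$, $|f''|\le1/b$, and $f''$ is $4/\sigma^2$-Lipschitz.

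Set the drift of $f(x)$ to zero, expand to second order and divide by $\epsilon^2$. This gives

$$0=E\varphi(x)+\epsilon^{-1}E\big[f'(x)\langle c^*,r\rangle\big]+O(\epsilon),$$

uniformly in $\varphi$. Each $v\in\mathcal V$ is a positive multiple of $c^*$. So on $\{\ell_v>0\}$, Lemma 4(ii) gives $|f'(x)|\le x/b\le C\epsilon(1+D)$. By Lemma 6, the middle term is $O(\epsilon)$.

Hence $d_1(x,\Upsilon)\le C\epsilon$. Since $E|\epsilon\bar q-xc^*|\le\epsilon E[D]$, the result follows. ∎

## 5. Future work

When $\dim\mathcal H\ge2$, the two bounds in Theorem 3(a) differ by a logarithm, and we do not know which is sharp. Removing the logarithm appears to need regularity estimates for the Poisson equation near the edges of the cone.

For a general covariance, $\pi$ is characterized by (1), but we give no closed form. Our arguments also do not cover MaxWeight with nonlinear weights, for which the cone need not be polyhedral.

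## 6. Conclusion

The transform method identifies the heavy-traffic distribution of a generalized switch under MaxWeight whether or not resources pool. Lost service acts as a normal reflection on the cone of State Space Collapse. This property makes the solution of the functional equation unique, yields the joint law of the input-queued switch, and gives the rate of convergence up to a logarithm.

## Appendix A. Proof of Lemma 2

We may assume that $\rho>0$ and that the vectors of $\mathcal W$ have unit length. Let $V$ range over the subspaces spanned by subsets of $\mathcal W$, including $\{0\}$. Let $\omega>0$ be the minimum of $|v^V|$ over all such $V$ and all $v\in\mathcal W\setminus V$. Define $b_0=0$, $b_{j+1}=b_j+\omega^{-2}(2+\sqrt{b_j})^2$, and

$$\Phi(z)=\max_V\big\{|z^V|^2+b_{\dim V}\,\rho^2\big\}.$$

**Claim.** *If $V$ attains the maximum at $z$, and $v\in\mathcal W$ satisfies $\langle z,v\rangle\le\rho$, then $\langle z^V,v\rangle\le0$.*

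This is clear if $v\in V$, so suppose $v\notin V$ and let $j=\dim V$. Comparing $V$ with $\{0\}$ gives $|z_V|\le\sqrt{b_j}\,\rho$. Comparing $V$ with $V'=V+\operatorname{span}\{v\}$ gives

$$\frac{\langle z^V,v\rangle^2}{|v^V|^2}=|z^V|^2-|z^{V'}|^2\ge(b_{j+1}-b_j)\rho^2 .$$

So $|\langle z^V,v\rangle|\ge(2+\sqrt{b_j})\rho$. If $\langle z^V,v\rangle$ were positive, we would get $\langle z,v\rangle\ge2\rho$, a contradiction. This proves the claim.

Reparametrize time by $t+\sum_v\Lambda_v(t)$, so that all the paths are Lipschitz. At almost every time, the $\Lambda_v$ and $\Phi(z(\cdot))$ are differentiable. The derivative of the latter then equals that of any term attaining the maximum, which is $2\sum_v\Lambda_v'\langle z^V,v\rangle$. By the claim, this is nonpositive almost everywhere. Therefore

$$|z(t)|^2\le\Phi(z(t))\le\Phi(z(0))\le|z(0)|^2+b_{\dim\mathcal H}\,\rho^2 .\qquad∎$$

## Appendix B. Proof of Theorem 1(b)

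We first show that, in any solution, $\mu_v(G)=0$ for every $v$ and every face $G$ of codimension at least 2. We use induction on $\dim G$. Let $V=(\operatorname{span}G)^\perp$, so that $G=\mathcal K\cap V^\perp$.

The function $f_\rho(x)=(|x_V|^2+\rho^2)^{1/2}$ is admissible and convex, with $|\nabla f_\rho|\le1$. The trace of its Hessian is at least $(\dim V-1)/f_\rho$. Since $\Gamma$ is positive definite, (2) bounds $\int f_\rho^{-1}d\pi$ uniformly in $\rho$. Hence $\int|x_V|^{-1}d\pi<\infty$, and so $\pi(|x_V|\le\rho)=o(\rho)$.

Next take $f(x)=\langle y_0,x_V\rangle\chi(x_V/\rho)$, where $\chi$ is smooth, equals 1 near the origin and vanishes outside the unit ball. For $\rho\le1$ we have $|\mathcal Af|\le C\rho^{-1}\mathbf 1_{\{|x_V|\le\rho\}}$. As $\rho\downarrow0$, $\nabla f$ converges boundedly to $(y_0)_V\mathbf 1_{\{x_V=0\}}$. Thus (2) gives

$$\sum_v\langle(y_0)_V,v\rangle\,\mu_v(G)=0 .$$

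If $G\not\subset\mathcal F_v$, then $G\cap\mathcal F_v$ is a smaller face, and $\mu_v(G)=0$ by induction. If $G\subset\mathcal F_v$, then $v\in V$, and its coefficient is $\langle y_0,v\rangle>0$. So every $\mu_v(G)$ is zero.

Now take two solutions with boundary measures $\mu_v$ and $\mu_v'$. They share $\pi$ by part (a). Apply (2) to $f(x)=\langle v,x\rangle\chi(x)$, where $\chi\in C_c^\infty$ is supported away from the facets other than $\mathcal F_v$. Subtracting the two equations gives $\int\chi\,d\mu_v=\int\chi\,d\mu_v'$. So $\mu_v=\mu_v'$ away from the other facets. The rest of $\mathcal F_v$ consists of faces of codimension at least 2, which have no mass. ∎

## Appendix C. Details of the proofs in Section 4

We use the following comparison principle. If $F,f_1,f_2\ge0$ and $E[F(q^+)\mid q]\le F(q)-f_1(q)+f_2(q)$, then $Ef_1(\bar q)\le Ef_2(\bar q)$ for every stationary distribution. To see this, apply stationarity to $\min(F,R)$ and let $R\to\infty$ using Fatou's lemma.

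### C.1. Proof of Lemma 3

Hoffman's (1952) theorem says that the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. By (6), there is therefore $\delta>0$ such that

$$h(q)-\langle q,\nu\rangle\ge\delta D\qquad\forall q\ge0 .$$

Let $\Delta=a-s$. We claim that, for some $\gamma_0>0$ and all small $\epsilon$, both pairs $(y,\gamma)=(q,\gamma_0\epsilon)$ and $(y,\gamma)=(q-\Pi q,\gamma_0)$ satisfy

$$|y^+|\le|y+\Delta|,\qquad E[\langle y,\Delta\rangle\mid q]\le-\gamma|y|.\tag{15}$$

Here $y^+$ is the same function evaluated at $q^+$.

The first inequality holds because $q^+$ is the projection of $q+\Delta$ on $\mathbb R_+^n$, and this orthant contains $0$ and $\Pi q$. For the second, $E[\langle q,s\rangle\mid q]=h(q)$ gives

$$E[\langle q,\Delta\rangle\mid q]\le-\delta D-\epsilon\langle\eta,q\rangle\le-\delta D-\epsilon c_0|q|+\epsilon(c_0+|\eta|)D .$$

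Also $E[\langle\Pi q,s\rangle\mid q]\le h(\Pi q)=\langle\Pi q,\nu\rangle$, so

$$E[\langle q-\Pi q,\Delta\rangle\mid q]\le\langle q,\nu\rangle-h(q)+\epsilon|\eta|D\le-(\delta-\epsilon|\eta|)D .$$

This proves (15) with $\gamma_0=\min(c_0,\delta/2)$.

For $R\ge0$, the function $\Psi(y)=(|y|-R)_+^2$ has a 2-Lipschitz gradient and vanishes on the ball of radius $R$. By (15),

$$E[\Psi(y^+)\mid q]\le\Psi(y)-2\gamma(|y|-R)_++E\big[|\Delta|^2\mathbf 1_{\{|y|+|\Delta|>R\}}\mid q\big].$$

With $y=q$ and $R=0$, this is Foster's criterion, so a stationary distribution exists. The comparison principle with $R=R'/\gamma$ gives

$$2E\big(\gamma|y|-R'\big)_+\le E\big[|\Delta|^2\mathbf 1_{\{\gamma|y|+\gamma|\Delta|>R'\}}\big].$$

Taking $R'=0$ shows that $\gamma E|y|\le C$. So for $R'>0$ the event on the right has probability at most $C/R'$. Since $|\Delta|^2$ is uniformly integrable, the right side tends to zero as $R'\to\infty$, uniformly in $\epsilon$. Hence $\gamma|y|$ is uniformly integrable for both pairs.

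Finally, suppose $|\Delta|\le M$ with $M\ge\gamma_0$, and let $\theta=\gamma/(2M^2)$. The Hessian of $\cosh(\theta|y|)$ is at most $\theta^2\cosh(\theta|y|)I$, and $e^{\theta M}\le2$. By (15),

$$E[\cosh(\theta|y^+|)\mid q]-\cosh(\theta|y|)\le-\theta\gamma\sinh(\theta|y|)+\theta^2M^2\cosh(\theta|y|)\le\theta\gamma\Big(1-\tfrac12\cosh(\theta|y|)\Big).$$

This gives (9) with $\theta_0=\gamma_0/(2M^2)$ and $c_1=\theta_0\gamma_0/2$. The comparison principle gives $E\cosh(\theta|y|)\le2$ for both pairs. ∎

### C.2. Proof of Lemma 5

We use Harris' theorem in the form of Hairer and Mattingly (2011). Let a kernel $Q$ satisfy $QF\le\lambda F+C$ for some $F\ge0$ and $\lambda<1$. Suppose that on each sublevel set of $F$, the measures $Q(y,\cdot)$ dominate a common nonzero measure. Then $Q$ has a unique invariant law $\pi$, and

$$\int(1+F)\,d|\mu Q^j-\pi|\le Ce^{-cj}\int(1+F)\,d\mu .$$

Take $Q=Q_2$ and $F(x)=\cosh(\theta|x|)$, with $\theta\operatorname{tr}\Gamma\le c_0$. The gradient of $F$ is parallel to $x$, so the boundary terms in Itô's formula vanish. On $\mathcal K$,

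$$\mathcal AF\le-c_0\theta\sinh(\theta|x|)+\tfrac12\theta^2\operatorname{tr}\Gamma\cosh(\theta|x|)\le c_0\theta(1-F/2).$$

By localization, $Q_2F\le e^{-c_0\theta}F+2$.

For the minorization, choose a ball of center $z_0$ and radius $3r$ inside $\mathcal K$. Let $O$ be the concentric ball of radius $r$. For $y\in\mathcal K$, the segment $y+t(z_0-y)$, $t\in[0,1]$, is its own reflection. By (3), $Y^y(1)\in O$ whenever

$$\sup_{t\le1}|B(t)-t(z_0-y)|<r/(1+\kappa).$$

By the Cameron–Martin formula, this event has probability bounded below uniformly over $|y|\le R$.

Started in $O$, the RBM is a free Brownian motion until it leaves the larger ball. The time-one density of that killed motion is bounded below on $O\times O$. Hence $Q_2(y,\cdot)$ dominates a fixed multiple of Lebesgue measure on $O$, for all $|y|\le R$. By stationarity, $\pi$ dominates such a multiple too.

Harris' theorem now applies. Combining it with $d_p(\mu,\mu')^p\le2^{p-1}\int|x|^p\,d|\mu-\mu'|$ (Villani 2009, Theorem 6.15) proves the lemma for even integers $t$. The other times follow because $Q_t$ does not increase $d_p$. ∎

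### C.3. Proof of Lemma 6

Let $y=\langle v,q\rangle$, whose increments are bounded by a constant $M_1$. Choose $\gamma>0$ such that

$$e^{\gamma M_1}(1-c_1)\le1-c_1/2\qquad\text{and}\qquad\gamma C_0\le\theta_0/2 .$$

Define $F(q)=\cosh(\theta_0D)e^{-\gamma y}$. By Lemma 4(ii), $F\ge c(1+D)$ on $\{\ell_v>0\}$. Since $\ell_v$ is bounded, it suffices to show that $EF(\bar q)\le C\epsilon$.

Choose $R$ with $8e^{\gamma M_1}\le\cosh(\theta_0R)$. By (9),

$$E[F(q^+)\mid q]\le(1-c_1/4)F(q)+Ce^{-\gamma y}\mathbf 1_{\{D\le R\}} .$$

The comparison principle and Lemma 4(i) give

$$EF(\bar q)\le C\,E\big[e^{-\gamma y}\mathbf 1_{\{y\ge-|v|R\}}\big].\tag{16}$$

Let $\phi$ be the $C^1$ function that equals $e^{-\gamma y}$ for $y\ge-|v|R$ and is affine to the left of that point. It is convex and Lipschitz. Put $X=\langle v,\xi\rangle$. By (10) and Lemma 4(iii), $E|y^+-y-X|\le C\epsilon$. Stationarity gives $E\phi(y^+)=E\phi(y)$, and $X$ is centered and independent of $y$. Therefore

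$$E\big[\phi(y+X)-\phi(y)-\phi'(y)X\big]\le C\epsilon .$$

The integrand is nonnegative. On $\{y\ge-|v|R\}$ it is at least $c\,e^{-\gamma y}(X)_+^2$, because $X$ is bounded.

The variable $X$ is centered and bounded, and its variance converges to $\langle v,\Gamma v\rangle>0$. So $E[(X)_+]=\frac12E|X|\ge c$, and hence $E[(X)_+^2]\ge c$. By independence, the right side of (16) is $O(\epsilon)$. ∎
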